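\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=26mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\SSS}{\mathrm{S}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vs}{\vspace{2mm}}

\begin{document}
\title{A quantitative Fein--Kantor--Schacher theorem}
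\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transitive permutation group $G$ of degree $n\geqs 2$ has at least $|G|/n$ derangements, by a theorem of Cameron and Cohen, and it has one of prime power order, by a theorem of Fein, Kantor and Schacher. We prove a common strengthening: there is a prime $r$ such that at least $|G|/n$ elements of $G$ have a derangement as their $r$-part. The extremal groups are the sharply $2$-transitive groups and the symmetric groups of prime degree. For primitive groups we improve the proportion $1/n$ to $c/\log n$, apart from affine groups and groups built from actions on subsets, and this is also best possible. It follows that for every separable extension of global fields of degree $n\geqs 2$, some prime divides all the local degrees at a set of places of density at least $1/n$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

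Let $G\leqs\Sym(\Omega)$ be a transitive permutation group of finite degree $n\geqs 2$. A \emph{derangement} is an element that moves every point, and we denote the proportion of derangements in $G$ by $\delta(G)$. Jordan proved in 1872 that $\delta(G)>0$. Much of the later work on derangements stems from two refinements of his theorem (see Harper's survey \cite{Harper}).

The first refinement concerns abundance. Cameron and Cohen \cite{CC} showed that $\delta(G)\geqs 1/n$, with equality precisely when $G$ is sharply $2$-transitive. Guralnick and Wan \cite{GW} improved this outside a short list of groups, and Garzoni \cite{Garzoni} proved that $\delta(G)>1/(2\sqrt n)$ if $n$ is large and $G$ is not a primitive Frobenius group. Fulman and Guralnick \cite{FG1,FG2} obtained a constant lower bound for simple groups, and a lower bound $c/\log n$ for primitive groups that are not affine.

The second refinement concerns orders. Using the classification of finite simple groups, Fein, Kantor and Schacher \cite{FKS} showed that some derangement in $G$ has prime power order. They deduced that the relative Brauer group of a proper finite extension of global fields is infinite. Burness and Tong-Viet \cite{BTV} studied the primitive groups in which all derangements are $r$-elements for a single prime $r$. In those groups, every lower bound on $\delta(G)$ is also a lower bound on the proportion of derangements of $r$-power order. For a general transitive group, however, the theorem in \cite{FKS} supplies only one conjugacy class.

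Our aim is to unite the two refinements. For a prime $r$, let $g_r$ be the $r$-part of $g\in G$, and set
$$\delta_r(G)=\frac{|\{g\in G \,:\, g_r \mbox{ is a derangement}\}|}{|G|},\qquad \delta^*(G)=\max_r\,\delta_r(G).$$
Note that $g_r$ is a derangement if and only if $r$ divides the length of every cycle of $g$. Thus $\delta^*(G)\leqs\delta(G)$, and the Fein--Kantor--Schacher theorem says that $\delta^*(G)>0$. Our main result contains both that theorem and the bound $\delta(G)\geqs 1/n$.

\begin{Theorem}\label{t:1}
Let $G$ be a finite transitive permutation group of degree $n\geqs 2$. Then $$\delta^*(G)\geqs 1/n.$$ Equality holds if and only if $G$ is sharply $2$-transitive, or $n$ is prime and $G=\SSS_n$.
\end{Theorem}

\begin{Remark}\label{r:1}
We make two comments on this statement.
\begin{itemize}
\item[(i)] The closest earlier result is due to Isaacs, Kantor and Spaltenstein \cite{IKS}. They proved that if a prime $r$ divides the order of a permutation group of degree $n$, then the proportion of elements of order divisible by $r$ is at least $1/n$, with the same extremal groups. This gives Theorem \ref{t:1} when some prime divides $n$ but not the order of a point stabilizer. Theorem \ref{t:1} requires no such prime.
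\item[(ii)] One cannot prescribe the prime, nor count only the elements of prime power order. Let $G=\mathbb{Z}_2\wr B$, where $B$ is a nontrivial regular elementary abelian $3$-group, so $n=2|B|$. Then $0<\delta_2(G)\leqs 2^{-n/6}$, and the proportion of derangements of prime power order is also at most $2^{-n/6}$.
\end{itemize}
\end{Remark}

Most primitive groups satisfy a far stronger bound. The next result is the prime power form of the logarithmic bound of Fulman and Guralnick.

\begin{Theorem}\label{t:2}
There is an absolute constant $c>0$ such that one of the following holds for every finite primitive permutation group $G$ of degree $n\geqs 2$:
\begin{itemize}
\item[{\rm (i)}] $\delta^*(G)\geqs c/\log n$;
\item[{\rm (ii)}] $G$ is affine, in which case $\delta^*(G)=\delta(G)$;
\item[{\rm (iii)}] $(\Alt_m)^t\leqs G\leqs \SSS_m\wr \SSS_t$ in the product action on $t$-tuples of $k$-subsets of $\{1,\ldots,m\}$, where $m\geqs 5$, $t\geqs 1$ and $1\leqs k<m/2$.
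\end{itemize}
\end{Theorem}

In contrast to the situation for $\delta(G)$, the logarithm is needed even for simple groups. If $d$ is an odd prime and $G=\LL_d(2)$ acts on the $2^d-1$ nonzero vectors, then only irreducible elements contribute to $\delta_r(G)$, so $\delta^*(G)<1/d$. Combining Theorem \ref{t:2} with Garzoni's theorem, we locate the groups that come close to the bound in Theorem \ref{t:1}.

\begin{Theorem}\label{t:3}
There is an absolute constant $c>0$ with the following property. Let $G$ be a transitive group of degree $n\geqs 2$, and let $\Sigma$ be a system of blocks on which $G$ acts primitively. Then $\delta^*(G)\geqs c/\sqrt n$, unless $G^\Sigma$ is a Frobenius group or contains ${\rm Alt}(\Sigma)$.
\end{Theorem}

The order of magnitude is attained by $\SSS_m\wr\SSS_2$ in its product action, with $m$ prime.

Now we return to the original setting of \cite{FKS}. Let $L/K$ be a separable extension of global fields of degree $n$, and let the Galois group of its normal closure act on the $n$ embeddings of $L$. At an unramified place $v$ of $K$, the local degrees $[L_w:K_v]$ are the cycle lengths of a Frobenius element. So Theorem \ref{t:1} and the Chebotarev density theorem give the following.

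\begin{Corollary}\label{c:1}
Let $L/K$ be a separable extension of global fields of degree $n\geqs 2$. There is a prime $r$ such that the places $v$ of $K$ for which $r$ divides $[L_w:K_v]$ for all $w\mid v$ have Dirichlet density at least $1/n$.
\end{Corollary}

For any two such finite places, the division algebra over $K$ with invariants $1/r$ and $-1/r$ at these places, and $0$ elsewhere, is split by $L$. So Corollary \ref{c:1} is a sharp quantitative form of the infinitude of the relative Brauer group. Theorem \ref{t:1} also yields a very simple way to find a derangement of prime power order: draw uniformly random elements of $G$ until the cycle lengths share a prime factor $r$, and take the $r$-part. The expected number of draws is at most $n$.

Our proofs depend on the classification of finite simple groups. They do not settle Isbell's conjecture (see \cite{Harper}), in which the prime is prescribed, or the question of Mann and Praeger on exponents that is recalled in \cite{BTV}.

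\vs

The paper is arranged as follows. Section \ref{s:prel} contains the counting lemmas and the facts about simple groups that we use. In Section \ref{s:red} we reduce Theorems \ref{t:1} and \ref{t:2} to almost simple and affine groups, which are treated in Sections \ref{s:as} and \ref{s:affine}, respectively. Theorem \ref{t:3} is proved at the end of Section \ref{s:affine}.

\vs

\noindent\emph{Notation.} Throughout, $r$ is a prime and $a_r$ is the largest power of $r$ dividing the integer $a$. For a finite group $X$, let $\pi(X)$ be the set of prime divisors of $|X|$, and let $\mu_r(X)$ be the proportion of elements of order divisible by $r$. We call $X$ \emph{$r$-nilpotent} if it has a normal $r$-complement. We write $\LL_m^+(q)=\LL_m(q)$ and $\LL_m^-(q)=\UU_m(q)$. For a simple group of Lie type over $\mathbb{F}_q$, we write $q=p^f$ with $p$ prime, and $h$ is the Coxeter number of the ambient algebraic group. The Tits group is regarded as sporadic. The letter $c$ denotes a positive absolute constant, not always the same one.

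\section{Preliminaries}\label{s:prel}

If a group $K$ acts on a set $\Gamma$, we define $\delta_r(K,\Gamma)$ in the obvious way. An element that fixes a point also fixes its image under an equivariant map, so we have the following.

\begin{lemma}\label{l:sub}
Let $K\leqs G\leqs\Sym(\Omega)$ and suppose there is a $K$-equivariant map $\Omega\to\Gamma$. Then $\delta_r(G)\geqs\delta_r(K,\Gamma)/|G:K|$.
\end{lemma}

For an $r$-element $x$ of a finite group $G$, let $\sigma_G(x)$ be the proportion of $g\in G$ with $g_r\in x^G$.

\begin{lemma}\label{l:sec}
We have $1/|\C_G(x)|_r\leqs\sigma_G(x)\leqs 1/|x|$. If $G$ is $r$-nilpotent, then the first inequality is an equality.
\end{lemma}

\begin{proof}
Let $R$ be the set of $r'$-elements in $C=\C_G(x)$. The elements with $r$-part $x$ form the set $xR$, so $\sigma_G(x)=|R|/|C|$. By Frobenius' theorem, $|R|$ is a multiple of $|C|/|C|_r$, and these two numbers are equal if $C$ is $r$-nilpotent. The upper bound holds because the sets $yR$ with $y\in\la x\ra$ are pairwise disjoint.
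\end{proof}

The next lemma allows us to pass from a simple group to its extensions without any loss, even when $r$ divides the index.

\begin{lemma}\label{l:normal}
Let $G\leqs\Sym(\Omega)$ have degree $n$ and a transitive normal subgroup $N$. Suppose that $r$ divides $|N|$ but not $|N_\alpha|$, and that $G/N$ is $r$-nilpotent. Then $\delta_r(G)\geqs 1/n_r$. The inequality is strict if $N$ contains an element of order $r^2$.
\end{lemma}

\begin{proof}
Let $y\in G_\alpha$ be an $r$-element. We claim that the coset $Ny$ contains a derangement of $r$-power order. Note that $\la y\ra\cap N=1$, and that $\la y\ra$ is a Sylow $r$-subgroup of $N_\alpha\la y\ra$. An $r$-element of $Ny$ with a fixed point is $N$-conjugate to an element of $N_\alpha y$, and hence to $y$ by Sylow's theorem. Every $g\in Ny$ satisfies $g_r\in Ny$, and the number of $g\in Ny$ with $g_r\in y^N$ is
$$|N:\C_N(y)|\cdot|\{z\in\C_N(y) \,:\, z \mbox{ is an $r'$-element}\}|.$$
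Since $y$ normalizes a Sylow $r$-subgroup of $N$, the order of $\C_N(y)$ is divisible by $r$. So the displayed number is less than $|N|$, and the claim follows.

Set $\bar G=G/N$. As $G=NG_\alpha$, the claim provides derangements $x_1,\ldots,x_k$ of $r$-power order whose images $\bar x_i$ represent the conjugacy classes of $r$-elements in $\bar G$, including the identity. Now $|N|_r=n_r$, so $|\C_G(x_i)|_r\leqs n_r|\C_{\bar G}(\bar x_i)|_r$. By Lemma \ref{l:sec},
$$\delta_r(G)\geqs\sum_i\sigma_G(x_i)\geqs\frac{1}{n_r}\sum_i\frac{1}{|\C_{\bar G}(\bar x_i)|_r}=\frac{1}{n_r}\sum_i\sigma_{\bar G}(\bar x_i)=\frac{1}{n_r}.$$
If $N$ has an element of order $r^2$, then $N$ contains at least two $G$-classes of derangements of $r$-power order. Only one of them was counted, so the first inequality is strict.
\end{proof}

\begin{lemma}\label{l:cycles}
Write $m=ru+s$ with $u\geqs 1$ and $0\leqs s<r$. Let $X$ be the set of $g\in\SSS_m$ such that $g_r$ has exactly $s$ fixed points, and set
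$$P_{\pm}=\frac{1}{ru}\prod_{j=1}^{u-1}\left(1\pm\frac{1}{rj}\right).$$
Then $|X|/|\SSS_m|=P_+$, and
$$\frac{|X\cap\Alt_m|}{|\Alt_m|}=\begin{cases}P_+ & \mbox{if $s\geqs 2$,}\\ P_++P_- & \mbox{if $s\leqs 1$ and $ru$ is odd,}\\ P_+-P_- & \mbox{if $s\leqs 1$ and $ru$ is even.}\end{cases}$$
\end{lemma}

\begin{proof}
An element of $X$ consists of an arbitrary permutation of $s$ points, together with a permutation of the other $ru$ points whose cycle lengths are all divisible by $r$. Permutations of the latter kind have exponential generating function $(1-z^r)^{-1/r}$. When they are weighted by their signs, the generating function is $(1-(-z)^r)^{1/r}$. The coefficients of $z^{ru}$ are $P_+$ and $(-1)^{ru-1}P_-$, respectively.
\end{proof}

We now turn to simple groups. The following is \cite[Corollary 5]{LPS00}, in the form recorded in \cite[Theorem 2.1]{BC}. Giudici \cite{Giudici} used it in a similar way to find derangements of prime order. The case of $\mathrm{PSp}_4(q)$ with a subgroup of type $\Sp_2(q^2)$ is included in (ii), or in (iv) if $q=3$.

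\begin{theorem}\label{t:lps}
Let $T$ be a nonabelian finite simple group and let $M$ be a maximal subgroup with $\pi(M)=\pi(T)$. Then, up to isomorphism of pairs, one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $T=\Alt_m$ with $m$ composite, and $M$ is the stabilizer of a $k$-subset, where $1\leqs k<m/2$ and $(m,k)\neq(6,2)$;
\item[{\rm (ii)}] $T=\Sp_{2m}(q)$ with $q$ even or $T=\Omega_{2m+1}(q)$ with $q$ odd, and $M$ is of type $O_{2m}^-(q)$, where $m$ is even and $(m,q)\neq(2,2),(2,3)$;
\item[{\rm (iii)}] $T=\POm_{2m}^+(q)$ with $m\geqs 4$ even, and $M$ is the stabilizer of a nonsingular $1$-space;
\item[{\rm (iv)}] $(T,M)$ appears in Table \ref{tab:small}.
\end{itemize}
\end{theorem}

\begin{table}[ht]
$$\begin{array}{lllll}\hline
T & M & |T:M| & |x| & b\\ \hline
\LL_6(2) & 2^5{:}\LL_5(2) & 63 & 9 & 9\\
\UU_3(3) & \LL_2(7) & 36 & 8 & 16\\
\UU_3(5) & \Alt_7 & 50 & 8 & 16\\
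\UU_4(2) & 2^4{:}\Alt_5,\ \SSS_6 & 27,\ 36 & 9 & 9\\
\UU_4(3) & \LL_3(4),\ \Alt_7 & 162,\ 1296 & 9 & 27\\
\UU_5(2) & \LL_2(11) & 20736 & 9 & 243\\
\UU_6(2) & {\rm M}_{22} & 20736 & 9 & 2187\\
{\rm PSp}_4(7) & \Alt_7 & 54880 & 25 & 25\\
\Sp_6(2) & \SSS_8 & 36 & 9 & 9\\
\Omega_8^+(2) & 2^6{:}\Alt_8 & 135 & 9 & 81\\
 & \Alt_9 & 960 & 5^\dagger & 25\\
{\rm G}_2(3) & \LL_2(13) & 3888 & 9 & 729\\
{}^2{\rm F}_4(2)' & \LL_2(25) & 2304 & 16 & 32\\
{\rm M}_{11} & \LL_2(11) & 12 & 8 & 8\\
{\rm M}_{12} & {\rm M}_{11} & 12 & 3^\dagger & 9\\
 & \LL_2(11) & 144 & 8 & 16\\
{\rm M}_{24} & {\rm M}_{23} & 24 & 3^\dagger & 9\\
{\rm HS} & {\rm M}_{22} & 100 & 5^\dagger & 25\\
{\rm McL} & {\rm M}_{22} & 2025 & 9 & 729\\
{\rm Co}_2 & {\rm M}_{23} & 4147200 & 9 & 729\\
{\rm Co}_3 & {\rm M}_{23} & 48600 & 9 & 2187\\ \hline
\end{array}$$
\caption{The pairs in Theorem \ref{t:lps}(iv). The last two columns are explained in the proof of Proposition \ref{p:small}.}
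\label{tab:small}
\end{table}

Let $\mathbf{X}$ be a connected reductive group with Steinberg endomorphism $F$ and Weyl group $W$, and let $S_w\leqs\mathbf{X}^F$ be a maximal torus of type $w\in W$. Let $Q$ be a union of conjugacy classes of $\mathbf{X}^F$ such that an element lies in $Q$ if and only if its semisimple part does. Then
\begin{equation}\label{e:tori}
\frac{|Q|}{|\mathbf{X}^F|}=\frac{1}{|W|}\sum_{w\in W}\frac{|Q\cap S_w|}{|S_w|}.
\end{equation}
This is \cite[Theorem 1.3]{NP}; the method goes back to Lehrer and to \cite{IKS}.

\begin{lemma}\label{l:mu}
Let $T$ be a simple group of Lie type and let $r\in\pi(T)$ with $r\neq p$.
\begin{itemize}
\item[{\rm (i)}] We have $\mu_r(T)\geqs 1/(3h)$.
\item[{\rm (ii)}] Let $T=\LL_m^\e(q)$ and $d=(m,q-\e)$. If $m\geqs 3$ and $r$ divides $d$, then $\mu_r(T)\geqs 1/12$. If $r$ does not divide $d$, then $\mu_r(Y)=\mu_r(T)$ whenever $T\leqs Y\leqs{\rm PGL}_m^\e(q)$.
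\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Section 5]{IKS} we have $\mu_r(T)\geqs(1-1/r)/h$, except for some groups $\LL_3^\e(q)$ with $r=3$, where $\mu_r(T)=1/9$. This gives (i).

Suppose $m\geqs 3$ and $r$ divides $d$, and apply \eqref{e:tori} to ${\rm SL}_m^\e(q)$. If $w\in\SSS_m$ has cycle lengths $a_1,\ldots,a_j$, then $|S_w|=\prod_i(q^{a_i}-\e^{a_i})/(q-\e)$. For $j\geqs 3$, the image of $S_w$ in $T$ therefore has order divisible by $r$, and so do at least half of its elements. At least one sixth of the elements of $\SSS_m$ have three or more cycles, so $\mu_r(T)\geqs 1/12$.

Now suppose $r$ does not divide $d$. Apply \eqref{e:tori} to $X={\rm PGL}_m^\e(q)$ and the set of elements of $Y$ of order divisible by $r$. We have $X=S_wT$ for all $w$, and $|X:Y|$ is prime to $r$. Hence $\mu_r(Y)=|W|^{-1}\sum_w(1-1/|S_w|_r)$, which does not depend on $Y$.
\end{proof}

\begin{lemma}\label{l:out}
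Let $T$ be a nonabelian finite simple group. Then $\Out(T)$ is $r$-nilpotent, except possibly in the following cases:
\begin{itemize}
\item[{\rm (i)}] $T=\LL_m^\e(q)$ and $r$ is an odd prime divisor of $(m,q-\e)$;
\item[{\rm (ii)}] $T={\rm E}_6^\e(q)$ and $r=3$ divides $q-\e$;
\item[{\rm (iii)}] $T=\POm_8^+(q)$ and $r\in\{2,3\}$.
\end{itemize}
\end{lemma}

\begin{proof}
If $T$ is alternating or sporadic, then $\Out(T)$ is a $2$-group. For the other groups we use \cite[Theorem 2.5.12]{GLS}. If $T=\POm_8^+(q)$, then $\Out(T)$ embeds in $\SSS_4\times\mathbb{Z}_f$. Otherwise $\Out(T)=D\rtimes E$, where $D$ is the group of diagonal outer automorphisms and $E$ is abelian. This group is $r$-nilpotent if $r$ does not divide $|D|$. It is also $2$-nilpotent, because the elements of odd order in $E$ centralize the Sylow $2$-subgroup of $D$.
\end{proof}

We will use the orders of $T$ and $\Out(T)$, and the minimal degree of a faithful permutation representation of $T$ (see \cite[Table 4]{GMPS}), without further reference. In particular, $|\Out(T)|\leqs\log_2|T|$ for all $T$ (see \cite{Kohl}). If $T$ is of Lie type, then $|\Out(T)|\leqs 12hf$ and $\log|T|\geqs ch^2f$, and the minimal degree is at least $2^{chf}$.

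\section{A reduction theorem}\label{s:red}

We use the O'Nan--Scott theorem in the form given in \cite{LPS88}. A primitive group is affine, almost simple, of simple diagonal type, of product type, or a twisted wreath product.

\begin{lemma}\label{l:diag}
Let $G$ be a primitive group of simple diagonal or twisted wreath type, with socle $N=T_1\times\cdots\times T_k\cong T^k$, and let $r\in\pi(T)$. Then
$$\delta_r(G)\geqs\frac{\nu}{k|\Out(T)|},\quad\mbox{where } \nu=\min\{\mu_r(T),1/2\}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{l:sec}, the $r$-part of a uniformly random element of $T$ lies in any given conjugacy class with probability at most $1-\nu$. Let $K=T_1\times\C_G(T_1)$. Then $N\leqs K$ and $|G:K|\leqs k|\Out(T)|$, so it suffices to show that $\delta_r(K,\Omega)\geqs\nu$.

First assume that $G$ is a twisted wreath product, so $N$ is regular. Let $\Gamma$ be the set of orbits of $T_2\times\cdots\times T_k$. Then $K$ acts on $\Gamma$, and we may identify $\Gamma$ with $T$ so that $T_1$ acts by right multiplication and $\C_G(T_1)$ by left multiplication. Fix $y\in\C_G(T_1)$. For $t\in T_1$, the element $(ty)_r=t_ry_r$ fixes a point of $\Gamma$ only if $t_r$ lies in one particular conjugacy class. Hence $\delta_r(K,\Gamma)\geqs\nu$.

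Now assume that $G$ has simple diagonal type. Here $K\leqs T\wr\SSS_k$, and its elements have the form $g=(t_1,\ldots,t_k)\tau$, where $\tau$ fixes $1$. There is a point whose stabilizer in $K$ consists of elements of the form $(a,\ldots,a)\tau$. Since $N$ is transitive, if an element of $K$ has a fixed point and normalizes both $T_1$ and $T_2$, then its first two components are conjugate in $T$.

Fix $\tau$ and choose the $t_i$ independently and uniformly at random. Let $\ell$ be the length of the cycle of $\tau$ containing $2$. Then $g^\ell$ normalizes $T_1$ and $T_2$. Its first component is $t_1^\ell$, and its second component $b$ is a product of the $t_i$ along this cycle, so $b$ is uniformly distributed and independent of $t_1$. If $g_r$ has a fixed point, then so does $(g^\ell)_r$, and thus $b_r$ is conjugate to $(t_1^\ell)_r$. This has probability at most $1-\nu$.
\end{proof}

\begin{theorem}\label{t:red}
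If Theorems \ref{t:1} and \ref{t:2} hold for the almost simple and affine primitive groups, then they hold in general.
\end{theorem}

\begin{proof}
First let $G$ be as in Lemma \ref{l:diag}, so $k\geqs 2$ and $n\geqs|T|^{k-1}$. Since $|\pi(T)|\geqs 3$, we can choose $r\in\pi(T)$ with $|T|_r<|T|^{1/3}$. Lemma \ref{l:sec} gives $\nu\geqs 1/|T|_r$, and as $|T|\geqs 60$ we get
$$1/\delta_r(G)<k|T|^{1/3}\log_2|T|<|T|^{k-1}\leqs n.$$
So Theorem \ref{t:1} holds for $G$. For Theorem \ref{t:2}, it is enough to find a prime $r\in\pi(T)$ with $\nu/|\Out(T)|\geqs c/\log|T|$, because $\log n\geqs(k/2)\log|T|$. If $T$ is sporadic, then any $r$ will do. If $T=\Alt_m$, we take $m/2<r\leqs m$, so that $\nu\geqs 1/m$ by Lemma \ref{l:cycles}. If $T$ is of Lie type, we take $r\neq p$, and then $\nu/|\Out(T)|\geqs 1/(36h^2f)$ by Lemma \ref{l:mu}(i).

Next suppose $G$ has product type, so $\Omega=\Gamma^t$ and $G\leqs L\wr\SSS_t$ with $t\geqs 2$. Here $L\leqs\Sym(\Gamma)$ is a primitive group of almost simple or simple diagonal type, and $G$ contains ${\rm soc}(L)^t$. By \cite{Kovacs} we may take $L$ to be the group induced on the first coordinate by its stabilizer in $G$, which has index $t$. Lemma \ref{l:sub} yields
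\begin{equation}\label{e:prod}
\delta^*(G)\geqs\delta^*(L)/t.
\end{equation}
As $|\Gamma|\geqs 5$, it follows that $\delta^*(G)\geqs 1/(t|\Gamma|)>1/n$. If $L$ satisfies (i) in Theorem \ref{t:2}, then so does $G$, with the same constant. If $L$ satisfies (iii), then again so does $G$.

Finally, suppose $G$ is imprimitive. Then $G$ acts primitively on a system of $m$ blocks with $1<m<n$, and Lemma \ref{l:sub} gives $\delta^*(G)\geqs 1/m>1/n$.
\end{proof}

\section{Almost simple groups}\label{s:as}

Throughout this section, $G$ is an almost simple primitive group of degree $n$, with socle $T$ and point stabilizer $H$. We set $H_0=H\cap T$, so $n=|T:H_0|$. One of the following holds:
\begin{itemize}
\item[(A)] there is a prime $r\in\pi(T)\setminus\pi(H_0)$;
\item[(B)] $\pi(H_0)=\pi(T)$.
\end{itemize}
In case (A), every nontrivial $r$-element of $T$ is a derangement, so
\begin{equation}\label{e:A}
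\delta_r(G)\geqs\mu_r(T)/|\Out(T)|.
\end{equation}
In case (B), we fix a maximal subgroup $M$ of $T$ containing $H_0$. Then $(T,M)$ is one of the pairs in Theorem \ref{t:lps} and $n\geqs|T:M|$. Moreover, an element of $T$ with no fixed points on the cosets of $M$ is a derangement on $\Omega$.

Since $n\leqs|T|$, Theorem \ref{t:2} for any finite set of socles follows from Theorem \ref{t:1} by adjusting $c$. So in proving Theorem \ref{t:2} we may assume that $|T|$ is large.

\begin{proposition}\label{p:A}
Theorem \ref{t:1} holds in case {\rm (A)} if $\Out(T)$ is $r$-nilpotent.
\end{proposition}

\begin{proof}
By Lemma \ref{l:normal} we have $\delta_r(G)\geqs 1/n_r$, so we may assume that $n=r^a$.

Suppose $a\geqs 2$. By Guralnick's classification of the subgroups of prime power index in simple groups \cite{Gur}, either $(T,H_0)$ is $(\Alt_n,\Alt_{n-1})$ or $(\UU_4(2),2^4{:}\Alt_5)$, or $T=\LL_m(q)$ with $m$ prime and $n=(q^m-1)/(q-1)$. In the first two cases $r$ divides $|H_0|$, so we are in the third. Here $T$ has a cyclic subgroup of order $n/(m,q-1)$. If $(m,q-1)\neq 1$, then $r=m$ and $n>r^2$. In either case $T$ has an element of order $r^2$, so $\delta_r(G)>1/n$ by Lemma \ref{l:normal}.

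Now suppose $n=r$, and let $P$ be a Sylow $r$-subgroup of $G$. Counting $r$-cycles gives $\delta^*(G)=(r-1)/|\N_G(P)|$. This equals $1/r$ if and only if $\N_G(P)={\rm AGL}_1(r)$. Since $G$ is not solvable and ${\rm AGL}_1(r)$ is maximal in $\SSS_r$ (see \cite{LPS87}), this happens precisely when $G=\SSS_r$.
\end{proof}

\subsection{Sporadic groups and other small cases}

\begin{proposition}\label{p:small}
Theorem \ref{t:1} holds if $T$ is sporadic, and it holds in case {\rm (B)} if $(T,M)$ appears in Table \ref{tab:small}.
\end{proposition}

\begin{proof}
By Lemma \ref{l:out} and Proposition \ref{p:A}, it suffices to prove the second assertion. Each row of Table \ref{tab:small} gives the order of an $r$-element $x\in T$, and an upper bound $b$ on $|\C_T(x)|_r|\Out(T)|_r$. These data can be read off from the Atlas \cite{ATLAS}; for $\LL_6(2)$ and ${\rm PSp}_4(7)$, take $x$ in a cyclic maximal torus of order $63$ and $25$, respectively.

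We claim that $x$ can be chosen with $x^T\cap M$ empty. In the rows without a dagger, $M$ has no element of order $|x|$. The group $\Omega_8^+(2)$ has three classes of elements of order $5$, and $\Alt_9$ meets only one of them. In ${\rm M}_{12}$ and ${\rm M}_{24}$ we take $x$ in the class {\tt 3B}, which has cycle shape $3^4$ and $3^8$, and centralizer order $36$ and $504$, respectively. In ${\rm HS}$, the elements of order $5$ in ${\rm M}_{22}$ have centralizers of order $25$, and we take $x$ with $|\C_T(x)|=300$. This proves the claim.

In every row $b<|T:M|$, so Lemma \ref{l:sec} gives $\delta_r(G)\geqs 1/b>1/n$.
\end{proof}

\subsection{Alternating groups}

\begin{lemma}\label{l:ksets}
Let $X=\Alt_m$ or $\SSS_m$ with $m\geqs 5$, and let $\Gamma$ be the set of $k$-subsets of $\{1,\ldots,m\}$, where $1\leqs k<m/2$.
\begin{itemize}
\item[{\rm (i)}] If $k=1$ and $m$ is composite, then $\delta_r(X,\Gamma)>1/m$ for some prime $r$.
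\item[{\rm (ii)}] If $k\geqs 2$, then $\delta_r(X,\Gamma)\geqs 4/m^2$ for some odd prime $r$.
\item[{\rm (iii)}] If $k\in\{2,3\}$ and $m>10$, then $\delta_r(X,\Gamma)\geqs 1/m$ for some prime $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r>k$ be a prime such that $m=ru+s$ with $0\leqs s<k$. An $r$-element of $\SSS_m$ with exactly $s$ fixed points stabilizes no $k$-subset. So $\delta_r(X,\Gamma)$ is at least the relevant proportion in Lemma \ref{l:cycles}. This proportion is at least $P_+\geqs 1/m$, unless $X=\Alt_m$, $s\leqs 1$ and $ru$ is even.

In (i), let $r$ be the smallest prime divisor of $m$, so $u\geqs 3$ and $P_+>1/m$. If $m$ is even, then $r=2$ and $P_+-P_-\geqs(\frac{15}{8}-\frac38)/m>1/m$.

In (ii), the Sylvester--Schur theorem \cite{Erdos} provides a prime $r>k$ dividing $\binom mk$, and then $s<k$. If $ru$ is even, then $u\geqs 2$ and $r\leqs m/2$, so $P_+-P_-\geqs 2/(r^2u)\geqs 4/m^2$.

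In (iii), let $m'$ be the odd member of $\{m-1,m\}$. We may take any prime $r>k$ dividing $m'$, and if $k=3$ we may also take any prime $r>3$ dividing $m-2$. If no such prime exists, then $k=3$, $m'$ is a power of $3$, and $m-2$ is a power of $2$. But then $3^a-2^b=1$ with $m=2^b+2$, which forces $m\leqs 10$.
\end{proof}

\begin{proposition}\label{p:alt}
Theorems \ref{t:1} and \ref{t:2} hold if $T=\Alt_m$.
\end{proposition}

\begin{proof}
For Theorem \ref{t:1}, we may assume by Proposition \ref{p:A} that we are in case (B), with $M$ as in Theorem \ref{t:lps}(i). Suppose $k\geqs 2$. Then $m\neq 6$, so $G\leqs\SSS_m$. The prime $r$ in Lemma \ref{l:ksets}(ii) is odd, so all $r$-elements of $G$ lie in $T$, and
$$\delta_r(G)\geqs 4/m^2>1\Big/\binom m2\geqs 1/n.$$
Now suppose $k=1$. If $H_0=M$, then $G$ is $\Alt_m$ or $\SSS_m$ in its natural action, and Lemma \ref{l:ksets}(i) applies. Otherwise $n\geqs m(m-1)$, and Lemmas \ref{l:sub} and \ref{l:ksets}(i) give $\delta^*(G)>1/(4m)>1/n$.

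For Theorem \ref{t:2}, assume that $m$ is large. If $H$ is intransitive on $\{1,\ldots,m\}$, then (iii) holds, so assume that $H$ is transitive. Let $r$ be a prime with $m/2<r\leqs m-3$. A transitive group containing an $r$-cycle is primitive, and hence contains $\Alt_m$ by a classical theorem of Jordan. Therefore $r$ does not divide $|H|$, and $\delta_r(G)\geqs 1/r>1/m$ by Lemma \ref{l:cycles}. Moreover, every such prime divides $n$, so $\log n\geqs cm$ by the prime number theorem. Thus (i) holds.
\end{proof}

\subsection{Groups of Lie type}

From now on $T$ is of Lie type, and it is not isomorphic to an alternating group.

\begin{lemma}\label{l:forms}
Let $(T,M)$ be as in part {\rm (ii)} or {\rm (iii)} of Theorem \ref{t:lps}. Then $\delta_r(T,T/M)\geqs 1/(3m)$ for some prime $r$.
\end{lemma}

\begin{proof}
Since $m$ is even and $(m,q)\neq(2,3)$, there is an odd prime $r$ dividing $q^m-1$. We apply \eqref{e:tori} to the simply connected group of the same type as $T$. Let $w\in W$ be a positive $m$-cycle. Its class contains a proportion $1/(2m)$ of $W$. The torus $S_w$ acts on the natural module $V$ as a subgroup of index at most $2$ in $\GL_1(q^m)$. It stabilizes two complementary totally singular $m$-spaces in a $2m$-dimensional orthogonal space $V_0$ of plus type. Here $V_0=V$, unless $\dim V$ is odd, in which case $V_0$ is a hyperplane. If $T$ is symplectic, then the quadratic form on $V_0$ polarizes to the given symplectic form.

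At least two thirds of the elements of $S_w$ have a nontrivial $r$-part $x$. We claim that every such $x$ is a derangement on $T/M$, and the lemma then follows from \eqref{e:tori}. Note that $x$ has no eigenvalue $\pm1$ on $V_0$.

If $T=\POm_{2m}^+(q)$, then $x$ fixes no nonsingular $1$-space. If $T=\Omega_{2m+1}(q)$, then $V_0^\perp$ is the only nonsingular $1$-space fixed by $x$, so $x$ fixes no hyperplane of minus type. Finally, let $T=\Sp_{2m}(q)$. Two $x$-invariant quadratic forms with the given polarization differ by the square of an $x$-invariant linear form, which must be zero. So $x$ preserves just one such form, and it has plus type.
\end{proof}

\begin{proposition}\label{p:lie1}
Theorem \ref{t:1} holds if $T$ is of Lie type.
\end{proposition}

\begin{proof}
First consider case (B). By Proposition \ref{p:small} and Lemmas \ref{l:sub} and \ref{l:forms}, it suffices to check that $|T:M|>3m|\Out(T)|$ in parts (ii) and (iii) of Theorem \ref{t:lps}. In (ii) we have $|T:M|=q^m(q^m-1)/2$ and $|\Out(T)|\leqs 2f$. In (iii) we have $|T:M|=q^{m-1}(q^m-1)/(2,q-1)$ and $|\Out(T)|\leqs 6f(2,q-1)^2$. The inequality holds in each case.

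Now consider case (A). By Proposition \ref{p:A}, we may assume that $(T,r)$ is one of the exceptions in Lemma \ref{l:out}. We will show that $\delta_r(G)>1/n$.

\vs

\noindent\emph{Case 1.} $T=\LL_3^\e(q)$ and $r=3$ divides $q-\e$.

\vs

The centralizer in $\Out(T)$ of the diagonal outer automorphisms is abelian and has index at most $2$. So Lemmas \ref{l:sub} and \ref{l:normal} give $\delta_3(G)\geqs 1/(2|T|_3)$, where $|T|_3=((q-\e)_3)^2$. If $T=\LL_3(4)$ or $\UU_3(5)$, then $2|T|_3=18$ and $n\geqs 21$. If $\e=+$ and $q>4$, then $q-1$ is not a power of $3$, so $2|T|_3\leqs(q-1)^2/2<q^2+q+1\leqs n$. If $\e=-$ and $q>5$, then $2|T|_3\leqs 2(q+1)^2<q^3+1\leqs n$.

\vs

\noindent\emph{Case 2.} $T=\LL_m^\e(q)$, $m\geqs 5$ and $r$ is an odd prime divisor of $d=(m,q-\e)$.

\vs

By \eqref{e:A} and Lemma \ref{l:mu}(ii), we have $\delta_r(G)\geqs 1/(24df)$. If $\e=+$, then $q\geqs 4$ and $n>q^4>24(q-1)f$. If $\e=-$, then $n>q^7>24(q+1)f$.

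\vs

\noindent\emph{Case 3.} $T={\rm E}_6^\e(q)$ and $r=3$ divides $q-\e$.

\vs

Here $h=12$ and $|\Out(T)|=6f$. So \eqref{e:A} and Lemma \ref{l:mu}(i) give $\delta_3(G)\geqs 1/(216f)$, while $n>q^9>216f$.

\vs

\noindent\emph{Case 4.} $T=\POm_8^+(q)$ and $r\in\{2,3\}$.

\vs

Here $h=6$ and $|\Out(T)|=6f(2,q-1)^2$. If $r\neq p$, then $\delta_r(G)\geqs 1/(108f(2,q-1)^2)$ as in Case 3. This suffices, since $n\geqs 120$ if $q=2$ and $n>q^6$ if $q\geqs 3$. If $r=p$, then $n\geqs|T|_p=q^{12}$. A regular unipotent element $x\in T$ is a derangement with $|\C_T(x)|_p\leqs 2q^4$, so Lemma \ref{l:sec} gives $\delta_p(G)\geqs 1/(48fq^4)>1/n$.
\end{proof}

\begin{proposition}\label{p:lie2}
Theorem \ref{t:2} holds if $T$ is of Lie type.
\end{proposition}

\begin{proof}
Since $\log n\geqs chf$, it suffices to show that $\delta^*(G)\geqs c/(hf)$ when $|T|$ is large. Note that $|\Out(T)|\leqs 24f$ unless $T=\LL_m^\e(q)$ with $m\geqs 3$. There are three cases, according to the set $\pi(T)\setminus\pi(H_0)$.

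\vs

\noindent\emph{Case 1.} $\pi(H_0)=\pi(T)$.

\vs

As $|T|$ is large, $(T,M)$ is in part (ii) or (iii) of Theorem \ref{t:lps}. Lemma \ref{l:forms} gives $\delta^*(G)\geqs 1/(72mf)$, and $m\leqs h$.

\vs

\noindent\emph{Case 2.} There is a prime $r\in\pi(T)\setminus\pi(H_0)$ with $r\neq p$.

\vs

By \eqref{e:A} and Lemma \ref{l:mu}(i), we may assume that $T=\LL_m^\e(q)$ with $m=h\geqs 3$. Set $d=(m,q-\e)$. If $r$ divides $d$, then \eqref{e:A} and Lemma \ref{l:mu}(ii) give $\delta_r(G)\geqs 1/(24mf)$. Otherwise, set $Y=G\cap{\rm PGL}_m^\e(q)$, so $|G:Y|\leqs 2f$. All $r$-elements of $Y$ lie in $T$, so Lemma \ref{l:mu} yields
$$\delta_r(G)\geqs\frac{\mu_r(Y)}{2f}=\frac{\mu_r(T)}{2f}\geqs\frac{1}{6mf}.$$

\vs

\noindent\emph{Case 3.} $\pi(H_0)=\pi(T)\setminus\{p\}$.

\vs

We will use the fact that a $p'$-subgroup of $\GL_D(\overline{\mathbb{F}}_p)$ is isomorphic to a subgroup of $\GL_D(\mathbb{C})$.

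First we show that $h$ is bounded. Suppose that $T$ is classical, with a natural module of large dimension $D$ over $\mathbb{F}_Q$, where $Q=q^2$ if $T$ is unitary and $Q=q$ otherwise. Choose integers $e_1,e_2$ with $2D/3<e_1<e_2\leqs D-2$, both congruent to $17$ modulo $30$ in the unitary case, and to $2$ modulo $30$ otherwise. By Zsigmondy's theorem, there are primes $r_1,r_2\in\pi(T)$ such that $Q$ has order $e_i$ modulo $r_i$. (In the unitary case, take a primitive prime divisor of $q^{2e_i}-1$.) Now $r_i\equiv 1\pmod{e_i}$, while $3$ divides $e_i+1$ and $5$ divides $2e_i+1$. Hence $r_i\geqs 3e_i+1>2D+1$.

Let $\hat H$ be the preimage of $H_0$ in the corresponding quasisimple subgroup of $\GL_D(Q)$. This is a $p'$-group of order divisible by $r_1r_2$. By a theorem of Feit and Thompson \cite{FT}, a finite subgroup of $\GL_D(\mathbb{C})$ has a normal Sylow $r$-subgroup for each prime $r>2D+1$. So $\hat H$ contains commuting elements of orders $r_1$ and $r_2$. However, the centralizer in $\GL_D(Q)$ of an element of order $r_1$ is $\GL_1(Q^{e_1})\times\GL_{D-e_1}(Q)$, and $r_2$ does not divide its order. This is a contradiction.

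Thus $h$ is bounded, and so $q$ is large. Let $o$ be the largest order of a semisimple element of $T$, and let $E$ be the $p'$-part of the exponent of $T$. By Jordan's theorem on finite linear groups, $H_0$ has an abelian normal subgroup of index at most an absolute constant $J$. So the exponent of $H_0$ is at most $Jo$.

We claim that $E>Jo$. Suppose first that $T$ is not a Suzuki or Ree group. The ambient algebraic group has rank at most $h-1$, so $o\leqs(q+1)^{h-1}$. The order polynomial of the simply connected group is divisible by $q^h-1$, or by $q^h+1$ for unitary groups of odd dimension. For each cyclotomic factor $\Phi_e(q)$ of this polynomial, the simply connected group has an element of order $\Phi_e(q)$ (see \cite[Chapter 25]{MT}). The centre has bounded order, and the greatest common divisor of any two of these factors is bounded. Therefore $E\geqs cq^h$. If $T$ is ${}^2{\rm B}_2(q)$, ${}^2{\rm G}_2(q)$ or ${}^2{\rm F}_4(q)$, then it has two cyclic maximal tori of coprime orders, each of order at least $co$; the product of their orders is $q^2+1$, $q^2-q+1$ or $q^4-q^2+1$, respectively. Here $E\geqs co^2$. In both cases the claim follows, since $q$ is large.

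Consequently, there is a prime $r\neq p$ such that $E_r$ does not divide the exponent of $H_0$. Every element of $T$ of order divisible by $E_r$ then has a derangement as its $r$-part. Some maximal torus contains an element of order $E_r$, and at least half of the elements of this torus have order divisible by $E_r$. Applying \eqref{e:tori} to the simply connected group, we get $\delta_r(T)\geqs 1/(2|W|)$. Both $|W|$ and $|\Out(T)|/f$ are bounded, so $\delta_r(G)\geqs c/f$.
\end{proof}

This completes the proof of Theorems \ref{t:1} and \ref{t:2} for almost simple groups.

\section{Affine groups}\label{s:affine}

\begin{proposition}\label{p:affine}
Let $G\leqs{\rm AGL}(V)$ be an affine primitive group of degree $n=p^d$. Then $\delta^*(G)=\delta_p(G)=\delta(G)$, and Theorems \ref{t:1} and \ref{t:2} hold for $G$.
\end{proposition}

\begin{proof}
Let $g\in G$ and suppose that $g_p$ has a fixed point. The fixed points of $g_p$ form a $g$-invariant affine subspace of $V$, on which $g$ induces an affine map of order prime to $p$. The average of an orbit of this map is fixed by $g$. So the $p$-part of every derangement is a derangement, and $\delta_p(G)=\delta(G)$.

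By \cite{CC} we have $\delta(G)\geqs 1/n$, with equality if and only if $G$ is sharply $2$-transitive. The affine symmetric groups of prime degree are $\SSS_2$ and $\SSS_3$, and both are sharply $2$-transitive.
\end{proof}

In view of Theorem \ref{t:red}, the proofs of Theorems \ref{t:1} and \ref{t:2} are now complete.

\begin{proof}[Proof of Theorem \ref{t:3}]
By Lemma \ref{l:sub} we may replace $G$ by $G^\Sigma$, and by Theorem \ref{t:1} we may assume that $n$ is large. So $G$ is primitive, it is not a Frobenius group, and it does not contain $\Alt_n$. We consider the three possibilities in Theorem \ref{t:2}.

In (i) there is nothing to prove. In (ii), Garzoni's theorem \cite{Garzoni} gives $\delta^*(G)=\delta(G)>1/(2\sqrt n)$. Now assume (iii). If $t\geqs 2$, then $n=\ell^t$ with $\ell\geqs 5$, and \eqref{e:prod} and Theorem \ref{t:1} give $\delta^*(G)\geqs 1/(t\ell)\geqs 1/(2\sqrt n)$. If $t=1$, then $k\geqs 2$. For $k\leqs 3$ we have $n\geqs(m/2)^2$, and $\delta^*(G)\geqs 1/m$ by Lemma \ref{l:ksets}(iii). For $k\geqs 4$ we have $n\geqs(m/4)^4$, and $\delta^*(G)\geqs 4/m^2$ by Lemma \ref{l:ksets}(ii). In both cases $\delta^*(G)\geqs 1/(4\sqrt n)$.
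\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} T.C. Burness and E. Covato, \emph{On the prime graph of simple groups}, Bull. Aust. Math. Soc. \textbf{91} (2015), 227--240.

\bibitem{BTV} T.C. Burness and H.P. Tong-Viet, \emph{Primitive permutation groups and derangements of prime power order}, Manuscripta Math. \textbf{150} (2016), 255--291.

\bibitem{CC} P.J. Cameron and A.M. Cohen, \emph{On the number of fixed point free elements in a permutation group}, Discrete Math. \textbf{106/107} (1992), 135--138.

\bibitem{ATLAS} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{Erdos} P. Erd\H{o}s, \emph{A theorem of Sylvester and Schur}, J. London Math. Soc. \textbf{9} (1934), 282--288.

\bibitem{FKS} B. Fein, W.M. Kantor and M. Schacher, \emph{Relative Brauer groups II}, J. Reine Angew. Math. \textbf{328} (1981), 39--57.

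\bibitem{FT} W. Feit and J.G. Thompson, \emph{Groups which have a faithful representation of degree less than $(p-1)/2$}, Pacific J. Math. \textbf{11} (1961), 1257--1262.

\bibitem{FG1} J. Fulman and R.M. Guralnick, \emph{Derangements in simple and primitive groups}, in Groups, Combinatorics and Geometry (Durham, 2001), World Scientific, 2003, 99--121.

\bibitem{FG2} J. Fulman and R.M. Guralnick, \emph{Derangements in finite classical groups for actions related to extension field and imprimitive subgroups and the solution of the Boston--Shalev conjecture}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4601--4622.

\bibitem{Garzoni} D. Garzoni, \emph{Derangements in non-Frobenius groups}, arXiv preprint, 2024.

\bibitem{Giudici} M. Giudici, \emph{Quasiprimitive groups with no fixed point free elements of prime order}, J. London Math. Soc. \textbf{67} (2003), 73--84.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

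\bibitem{GMPS} S. Guest, J. Morris, C.E. Praeger and P. Spiga, \emph{On the maximum orders of elements of finite almost simple groups and primitive permutation groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7665--7694.

\bibitem{Gur} R.M. Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra \textbf{81} (1983), 304--311.

\bibitem{GW} R.M. Guralnick and D. Wan, \emph{Bounds for fixed point free elements in a transitive group and applications to curves over finite fields}, Israel J. Math. \textbf{101} (1997), 255--287.

\bibitem{Harper} S. Harper, \emph{Permutation groups, derangements and connections}, arXiv:2611.21894.

\bibitem{IKS} I.M. Isaacs, W.M. Kantor and N. Spaltenstein, \emph{On the probability that a group element is $p$-singular}, J. Algebra \textbf{176} (1995), 139--181.

\bibitem{Kohl} S. Kohl, \emph{A bound on the order of the outer automorphism group of a finite simple group of given order}, preprint, 2003.

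\bibitem{Kovacs} L.G. Kov\'acs, \emph{Primitive subgroups of wreath products in product action}, Proc. London Math. Soc. \textbf{58} (1989), 306--322.

\bibitem{LPS87} M.W. Liebeck, C.E. Praeger and J. Saxl, \emph{A classification of the maximal subgroups of the finite alternating and symmetric groups}, J. Algebra \textbf{111} (1987), 365--383.

\bibitem{LPS88} M.W. Liebeck, C.E. Praeger and J. Saxl, \emph{On the O'Nan--Scott theorem for finite primitive permutation groups}, J. Austral. Math. Soc. Ser. A \textbf{44} (1988), 389--396.

\bibitem{LPS00} M.W. Liebeck, C.E. Praeger and J. Saxl, \emph{Transitive subgroups of primitive permutation groups}, J. Algebra \textbf{234} (2000), 291--361.

\bibitem{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem{NP} A.C. Niemeyer and C.E. Praeger, \emph{Estimating proportions of elements in finite groups of Lie type}, J. Algebra \textbf{324} (2010), 122--145.

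\end{thebibliography}

\end{document}
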